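\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\on}{\operatorname}
\renewcommand{\Re}{\on{Re}}

\title[The Gamma conjecture for root stacks and pairs]{The Gamma conjecture for complete intersections, root stacks and relative pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

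\begin{abstract}
Let $\cX$ be a Fano manifold or a Fano root stack whose Cox ring is a complete intersection. We prove that the quantum central charge of its structure sheaf has the asymptotics of a single Lefschetz thimble in a sector wider than a half-plane. We assume nothing about the quantum spectrum, the equations and the root divisor need not be nef, and no nef partition is required. For a smooth anticanonical pair, the central charge of the relative $I$-function continues along each real anticanonical ray to the conifold point and vanishes there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A Givental-style mirror theorem places an explicit series, the $I$-function, on the Lagrangian cone. Fan--Tseng--You \cite{FTY} proved such theorems for root stacks and relative pairs along a smooth nef divisor. These are formal statements near the large radius limit, and mirror symmetry predicts more. The pairing of the $I$-function of a Fano target with the Gamma class should be the integral of $e^{-W/z}$ over the thimble of one distinguished critical point of the mirror potential $W$, the conifold point.

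Galkin--Golyshev--Iritani \cite{GGI} formulated this as Gamma conjecture I, using the largest eigenvalue of quantum multiplication by $c_1$. Galkin--Hu--Iritani--Ke--Li--Su \cite{GHIKLS} found counterexamples in which that eigenvalue is not the conifold value. They proposed modified conjectures, including a strong form with no hypothesis on the spectrum, and proved them for toric Fano manifolds.

The closest earlier results are the following.
\begin{itemize}
\item Iritani \cite{Ir09,Ir11} identified central charges with integrals on the mirror for toric orbifolds, and for toric complete intersections with a nef partition.
\item Galkin--Iritani \cite{GI} showed that Gamma conjecture I is compatible with quantum Lefschetz under spectral assumptions.
\item Milnor hypersurfaces are treated in \cite{HKLS}.
\item The Mellin--Barnes integral used below is the hemisphere partition function of Hori--Romo \cite{HR}. See \cite{Horja,AL} for the Calabi--Yau case.
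\end{itemize}

Root stacks often have no nef partition. The cube root of $\bbP^2$ along a quartic is an example. The main observation of this paper is that a nef partition with \emph{real} coefficients exists whenever the Cox ring is a complete intersection with rational singularities. We deduce this from Musta\c{t}\u{a}'s theorem on jet schemes. Jensen's inequality then controls the Mellin--Barnes integral, without a mirror variety.

\subsection{Complete intersections and root stacks}
Let $\cX$ be an $n$-dimensional Fano orbifold presented as a torus quotient of an affine complete intersection with rational singularities, as in Section \ref{sec:setup}. Write $\kappa=c_1(\cX)$, and let $\cZ(t)$ be the pairing of its $I$-function with the Gamma class.

\begin{theorem}[=Theorem \ref{thm:main}]
For every real class $t$ there are positive numbers $T$, $\Delta$, $\epsilon$ such that
\[
\cZ(t-\kappa\log q)\sim\Big(\frac{2\pi}{q}\Big)^{n/2}\frac{e^{-Tq}}{\sqrt\Delta}\,\big(1+a_1q^{-1}+a_2q^{-2}+\cdots\big)
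\]
as $q\to\infty$ in the sector $|\arg q|\leq\pi/2+\epsilon$. The number $-T$ is the minimum of an explicit strictly convex function.
\end{theorem}

The width of the sector is the essential point. A term $e^{-uq}$ with $u>T$ real is invisible for $|\arg q|<\pi/2$ and dominant just beyond. The theorem excludes all such terms, although such eigenvalues $u$ do occur \cite{GHIKLS}. Theorem \ref{thm:manifold} restates the result in terms of the quantum connection of a Fano manifold. For root stacks we obtain the following.

\begin{theorem}[=Theorem \ref{thm:root}]
Let $X$ be a smooth projective variety whose Cox ring is a complete intersection, and let $D=\sum D^{(a)}$ be any simple normal crossings divisor. If the root stack $X_{D,\mathbf r}$ is Fano, then the expansion above holds for its central charge.
\end{theorem}

Here $X$ need not be Fano, and the components of $D$ need not be nef.

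\subsection{Relation to relative Gromov--Witten theory}
A sector wider than a half-plane allows a Borel transform. This transform produces the relative $I$-function.

\begin{theorem}[=Theorem \ref{thm:rel}]
Let $X$ be a Fano manifold whose Cox ring is a complete intersection, and let $D\in|-K_X|$ be smooth. The central charges of $(X,D)$ and of $D$, evaluated at $t+\kappa\log\lambda$, continue analytically from $\lambda\gg0$ to all $\lambda>T$. As $\lambda\downarrow T$ they are asymptotic to positive multiples of $(\lambda-T)^{n/2}$ and $(\lambda-T)^{n/2-1}$, respectively.
\end{theorem}

\subsection{What is not proved}
This paper falls short of the modified Gamma conjecture for all Fano manifolds, in two ways. First, the complete intersection hypothesis is essential to the method. Second, we control the central charge and all its derivatives, but we control the whole flat section only under the cohomological condition $(*)$ of Section \ref{sec:manifold}.

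\section{Preliminary}

\subsection{Complete intersections}\label{sec:setup}
Let $\bbT$ be a torus of rank $\rho$ with cocharacter lattice $N$, acting on $\C^m$ with weights $D_1,\dots,D_m$. Let $f_1,\dots,f_c$ be nonconstant homogeneous polynomials of weights $E_1,\dots,E_c$. Put
\[
Z=\{f_1=\dots=f_c=0\},\qquad \kappa=\sum_iD_i-\sum_jE_j,\qquad n=m-c-\rho.
\]
We assume the following.
\begin{itemize}
\item[(Z1)] $Z$ is a variety of codimension $c$ with rational singularities, and it lies in no coordinate hyperplane.
\item[(Z2)] The $D_i$ span $N_\R^\vee$, and $C=\{s\in N_\R: D_i\cdot s>0\text{ for all }i\}$ is nonempty.
\item[(Z3)] The $\kappa$-semistable locus $Z^{ss}$ is nonempty and smooth, and all its points are stable.
\end{itemize}
Then $\cX=[Z^{ss}/\bbT]$ is a Fano orbifold of dimension $n$ with $c_1(\cX)=\kappa$. We use the same symbol for a character and its first Chern class. Lebesgue measures are normalized by $N$ and $N^\vee$.

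The $k$-th jet scheme $J_kZ\subset\C^{m(k+1)}$ is cut out by the first $k+1$ Taylor coefficients of the $f_j$. Musta\c{t}\u{a} \cite{Mu} proved that a local complete intersection variety has rational singularities if and only if all its jet schemes are irreducible. So $J_kZ$ is irreducible of dimension $(m-c)(k+1)$. In particular it is a complete intersection.

\subsection{The $I$-function and its central charge}
Consider the complement in $N_\R^\vee$ of all hyperplanes spanned by weights $D_i$. Choose a component $\mathfrak c$ whose closure contains $\kappa$. By (Z3), a character in $\mathfrak c$ has the same semistable locus on $Z$ as $\kappa$.

For $\beta\in N_\Q$, let $P_\beta$ be the toric stack obtained as the $\mathfrak c$-quotient of the subspace
\[
\{x_i=0\text{ whenever }D_i\cdot\beta\notin\Z_{\geq0}\}.
\]
If $E_j\cdot\beta\notin\Z_{\geq0}$, then $f_j$ vanishes identically on $P_\beta$. The other $f_j$ cut out $\cX_\beta=\cX\cap P_\beta$, and we write $[\cX_\beta]^{\rm vir}$ for their localized Euler class. Define
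\[
(x)_a=\frac{\prod_{0<l\leq a}(x+lz)}{\prod_{a<l<0}(x+lz)}\qquad(l\equiv a\bmod 1),
\]
\begin{equation}\label{eq:I}
I(\tau,z)=e^{\tau/z}\sum_\beta e^{\tau\cdot\beta}I_\beta(z),\qquad
I_\beta(z)=\frac{\prod_j(E_j)_{E_j\cdot\beta}}{\prod_i(D_i)_{D_i\cdot\beta}}\cap[\cX_\beta]^{\rm vir}.
\end{equation}
The term $I_\beta$ is placed in the twisted sector of $\exp(-2\pi i\beta)$. This is the quasimap $I$-function, and $zI$ gives a slice of the Lagrangian cone of $\cX$ without any convexity assumption \cite{CFK,Zhou,Wang,Webb}.

Let $\langle a\rangle$ be the fractional part of $a$. The component of the Gamma class \cite{Ir09} which pairs with $I_\beta$ is
\[
\hG_\beta=\frac{\prod_i\Gamma(1-\langle D_i\cdot\beta\rangle+D_i)}{\prod_j\Gamma(1-\langle E_j\cdot\beta\rangle+E_j)}.
\]

\begin{defn}
The central charge of the structure sheaf is
\begin{equation}\label{eq:Z}
\cZ(t)=\sum_\beta e^{-t\cdot\beta}\int e^{t}\,\hG_\beta\,I_\beta(-1),\qquad t\in N_\C^\vee.
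\end{equation}
\end{defn}

The classes $\beta$ with $P_\beta\neq\emptyset$ lie in a fixed lattice. If $\cX_\beta\neq\emptyset$, then by (Z3) the class $\kappa$ is interior to a cone spanned by weights with $D_i\cdot\beta\geq0$. Hence $\kappa\cdot\beta\geq\delta|\beta|$ for a fixed $\delta>0$. By Stirling's formula, the $\beta$-term of \eqref{eq:Z} is bounded by $A^{1+|\beta|}(2+|\beta|)^{-\kappa\cdot\beta}$, with $A$ locally uniform in $t$. So $\cZ$ is entire, and $\cZ(t-\kappa\log q)$ has at most exponential growth as $q\to\infty$ with bounded argument.

\section{A thimble theorem for complete intersections}

\subsection{Fractional nef partitions}
A nef partition writes the $E_j$ as sums of disjoint sets of the $D_i$. The next lemma is a substitute. It is a variant of the Newton polyhedron criterion for log terminal singularities; compare \cite{Howald}.

\begin{lemma}\label{lem:partition}
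There are real numbers $a_{ji}\geq0$ such that
\[
E_j=\sum_ia_{ji}D_i\quad\text{for all }j,\qquad b_i:=1-\sum_ja_{ji}>0\quad\text{for all }i.
\]
In particular $\kappa=\sum_ib_iD_i$.
\end{lemma}

\begin{proof}
Let $\Pi\subset\R^m$ be the Minkowski sum of the Newton polytopes of the $f_j$. It is enough to find a point of $\Pi$ with all coordinates less than $1$. Suppose there is none. By separation of convex sets, there is a nonzero $w\in\R_{\geq0}^m$ with
\[
\sum_jw(f_j)\geq\sum_iw_i,
\]
where $w(f)$ is the least $w$-weight of a monomial of $f$. These $w$ form a rational polyhedral cone, so we may take $w$ integral.

For large $k$, let $V\subset\C^{m(k+1)}$ be the space of jets with $\on{ord}x_i\geq w_i$ for all $i$. It has codimension $\sum w_i$. The first $w(f_j)$ Taylor coefficients of $f_j$ vanish on $V$. The zero jet lies in $V\cap J_kZ$, so
\[
\dim(V\cap J_kZ)\geq(m-c)(k+1)-\sum_iw_i+\sum_jw(f_j)\geq\dim J_kZ.
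\]
Since $J_kZ$ is irreducible, it lies in $V$. Then $Z$ lies in a coordinate hyperplane, contrary to (Z1).
\end{proof}

The triangle inequality now gives, for $\xi\in N_\R$,
\begin{equation}\label{eq:h}
h(\xi):=\sum_i|D_i\cdot\xi|-\sum_j|E_j\cdot\xi|\ \geq\ \sum_ib_i|D_i\cdot\xi|\ \geq\ |\kappa\cdot\xi|.
\end{equation}

\subsection{The conifold point}
Put $\ell(x)=x\log x-x$, using the principal branch. For real $t$ define
\[
S_t(s)=\sum_i\ell(D_i\cdot s)-\sum_j\ell(E_j\cdot s)+t\cdot s.
\]

\begin{lemma}\label{lem:conifold}
The Hessian of $S_t$ is positive definite on $C$, and $S_t$ has a unique critical point $\sigma\in C$. It is the minimum of $S_t$ on $\overline C$, and $S_t(\sigma)=-\kappa\cdot\sigma$.
\end{lemma}

\begin{proof}
For $s\in C$ and $\eta\in N_\R$, the Cauchy--Schwarz inequality gives
\[
\frac{(E_j\cdot\eta)^2}{E_j\cdot s}\leq\sum_ia_{ji}\frac{(D_i\cdot\eta)^2}{D_i\cdot s}.
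\]
So $S_t(s)-\sum b_i\ell(D_i\cdot s)$ is convex. It is also continuous on $\overline C$ and homogeneous of degree one. The function $\sum b_i\ell(D_i\cdot s)$ has positive definite Hessian, grows superlinearly, and has inward derivative $-\infty$ at every boundary point. Hence $S_t$ has a unique minimum, and it is interior. For the last claim, differentiate $S_t(r\sigma)=rS_t(\sigma)+(\kappa\cdot\sigma)\,r\log r$ at $r=1$.
\end{proof}

We set
\begin{equation}\label{eq:T}
T=\kappa\cdot\sigma,\qquad
\Delta=\det\on{Hess}S_t(\sigma)\cdot\frac{\prod_iD_i\cdot\sigma}{\prod_jE_j\cdot\sigma}.
\end{equation}
Both numbers are positive. The equation $dS_t(\sigma)=0$ is the Horn--Kapranov parametrization \cite{Kap}.

\subsection{An integral formula}
Let
\[
M(s)=\frac{\prod_i\Gamma(D_i\cdot s)}{\prod_j\Gamma(E_j\cdot s)}.
\]

\begin{prop}\label{prop:MB}
For real $t$ and $s_0\in C$,
\begin{equation}\label{eq:MB}
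\cZ(t)=\frac1{(2\pi i)^\rho}\int_{s_0+iN_\R}M(s)e^{t\cdot s}\,ds.
\end{equation}
The formula also holds at $t-\kappa\log q$ when $|\arg q|<\pi/2$.
\end{prop}

\begin{proof}
By Stirling's formula, $|M(s_0+i\xi)|$ is at most a polynomial in $|\xi|$ times $e^{-\pi h(\xi)/2}$. By \eqref{eq:h}, the right side converges and is analytic in the stated range. It suffices to prove equality for $t$ in a nonempty open subset of $\mathfrak c$.

Put $\gamma_k(x)=k!\,k^x/\prod_{l=0}^k(x+l)$. Let $M_k$ be obtained from $M$ by replacing $\Gamma$ with $\gamma_k$. Gauss's product formula gives $M_k\to M$. Since $J_kZ$ is a complete intersection, its Hilbert series for $\bbT$ and loop rotation is
\[
\prod_{l=0}^k\frac{\prod_j\big(1-e^{-\hbar(E_j\cdot s+l)}\big)}{\prod_i\big(1-e^{-\hbar(D_i\cdot s+l)}\big)}.
\]
For $\hbar>0$ this is the Laplace transform in $s\in C$ of a positive measure. Multiply by $\hbar^{\dim J_kZ}$ and let $\hbar\to0$. By the continuity theorem for Laplace transforms, $M_k(s)=\int e^{-t\cdot s}d\mu_k(t)$ for a positive measure $\mu_k$. By the same theorem and Fourier inversion, $\mu_k$ converges vaguely to the measure whose density is the right side of \eqref{eq:MB}.

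We now compute $\mu_k$ on $\mathfrak c$. The function $k^{-\kappa\cdot s}M_k(s)$ is rational. By partial fractions it is a linear combination of two kinds of terms:
\begin{itemize}
\item products $\prod_{i\in B}(D_i\cdot s+l_i)^{-n_i}$, where $\{D_i\}_{i\in B}$ is a basis and $n_i\geq1$;
\item fractions whose polar weights do not span.
\end{itemize}
The inverse Laplace transform of a term of the second kind is supported on walls. That of a term of the first kind is its iterated residue against $e^{t\cdot s}$ on the cone spanned by $B$, and is zero outside. Note that $t+\kappa\log k\in\mathfrak c$ for $t\in\mathfrak c$. So the density of $\mu_k$ on $\mathfrak c$ is the sum of Jeffrey--Kirwan residues \cite{BV}
\begin{equation}\label{eq:JK}
\sum_\beta\on{JK}^{\mathfrak c}_{s=-\beta}\big(M_k(s)e^{t\cdot s}\big).
\end{equation}

If $\beta$ contributes, then $\mathfrak c$ lies in a cone spanned by weights with $D_i\cdot\beta\in\{0,\dots,k\}$. Hence $|\beta|=O(k)$ and $\kappa\cdot\beta\geq0$. Moreover $t\cdot\beta\geq\delta|t||\beta|$ for $t$ in a fixed closed subcone of $\mathfrak c\cup\{0\}$. Each residue is an integral over a translate of one of finitely many small cycles, which we choose to avoid all the hyperplanes $D_i\cdot s\in\Z$ and $E_j\cdot s\in\Z$.

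Suppose $x=O(k)$ has bounded imaginary part and stays away from the integers. Stirling's formula gives, uniformly in $k$,
\[
\log|\gamma_k(x)|=\Re x\cdot\log(2+|x|)+O(1+|x|).
\]
So $|M_k|\leq A^{1+|\beta|}(2+|\beta|)^{-\kappa\cdot\beta}\leq A^{1+|\beta|}$ on the cycle at $-\beta$, with $A$ independent of $k$. For large $t$ in the subcone, \eqref{eq:JK} therefore converges locally uniformly to the same sum with $M$ in place of $M_k$.

Finally, the Jeffrey--Kirwan residue of $\phi/\prod_{D_i\cdot\beta\in\Z_{\geq0}}D_i$ at the origin is $\int_{P_\beta}\phi$, for any power series $\phi$ \cite{SV}. We also have
\[
\frac{\Gamma(1-\langle a\rangle+x)}{(x)_a|_{z=-1}}=
\begin{cases}x\,\Gamma(x-a)&a\in\Z_{\geq0},\\ \Gamma(x-a)&\text{otherwise.}\end{cases}
\]
Thus $M$ near $-\beta$ has a factor $1/D_i$ for each coordinate of $P_\beta$, and a factor $E_j$ for each equation of $\cX_\beta$. Its residue against $e^{t\cdot s}$ is the $\beta$-term of \eqref{eq:Z}.
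\end{proof}

\subsection{The wide sector}

\begin{theorem}\label{thm:main}
Assume {\rm(Z1)--(Z3)}, let $t$ be real, and define $T,\Delta$ by \eqref{eq:T}. There is $\epsilon>0$ such that
\[
\cZ(t-\kappa\log q)\sim\Big(\frac{2\pi}{q}\Big)^{n/2}\frac{e^{-Tq}}{\sqrt\Delta}\,\big(1+a_1q^{-1}+\cdots\big)
\]
as $q\to\infty$, uniformly for $|\arg q|\leq\pi/2+\epsilon$. If $P$ is a homogeneous polynomial of degree $d$, then $P(\partial_t)\cZ$ has an expansion of the same form, with the last factor replaced by $q^d(P(\sigma)+a_1'q^{-1}+\cdots)$.
\end{theorem}

Write $q=re^{i\theta}$ and $s=r\zeta$. By Stirling's formula, the exponential part of the integrand $M(s)e^{t\cdot s}q^{-\kappa\cdot s}$ is $e^{r\Phi_\theta(\zeta)}$, where
\[
\Phi_\theta(\zeta)=S_t(\zeta)-i\theta\,\kappa\cdot\zeta.
\]
This function has a critical point at $e^{i\theta}\sigma$, with value $-Te^{i\theta}$. We first estimate it on affine planes through that point.

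\begin{lemma}\label{lem:jensen}
Let $|\theta|\leq\pi/2$ and $\omega\in\C$. Suppose that $w(u)=e^{i\theta}+\omega u$ avoids $(-\infty,0]$ for real $u$. Put
\[
g(u)=\Re\big(\ell(w(u))-i\theta w(u)+e^{i\theta}\big),
\]
so that $g(0)=g'(0)=0$ and $g''=\Re(\omega^2/w)$. Let $\eta\in N_\R$ and $u_i=D_i\cdot\eta/D_i\cdot\sigma$. If $g$ is concave on an interval containing all $u_i$, then
\[
\Re\Phi_\theta(e^{i\theta}\sigma+\omega\eta)+T\cos\theta\ \leq\ \sum_ib_i\,(D_i\cdot\sigma)\,g(u_i).
\]
\end{lemma}

\begin{proof}
Put $v_j=E_j\cdot\eta/E_j\cdot\sigma$. For $a>0$ we have $\ell(aw)=a\ell(w)+aw\log a$. Apply this to each term of $S_t$. The terms $aw\log a$ cancel against the linear term, because $dS_t(\sigma)=0$. So the left side equals
\[
\sum_i(D_i\cdot\sigma)g(u_i)-\sum_j(E_j\cdot\sigma)g(v_j).
\]
By Lemma \ref{lem:partition}, $v_j$ is the convex combination of the $u_i$ with weights $a_{ji}D_i\cdot\sigma/E_j\cdot\sigma$. Jensen's inequality finishes the proof.
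\end{proof}

\begin{lemma}\label{lem:contour}
For each $\theta_0\in[-\pi/2,\pi/2]$ there is a smooth contour $\zeta:N_\R\to N_\C$ with bounded derivative and the following properties.
\begin{enumerate}
\item Near $\eta=0$ we have $\zeta(\eta)=e^{i\theta_0}\sigma+\omega\eta$ for some $\omega\neq0$.
\item All $D_i\cdot\zeta$ and $E_j\cdot\zeta$ stay away from $0$ and have argument in $[-3\pi/4,3\pi/4]$.
\item $\Re\Phi_{\theta_0}(\zeta(\eta))+T\cos\theta_0\leq-\delta\min(|\eta|,|\eta|^2)$ for some $\delta>0$.
\item For $|\theta|<\pi/2$, the contour in \eqref{eq:MB} for $\cZ(t-\kappa\log q)$ may be replaced by $r\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\theta_0|<\pi/2$, take $\zeta=e^{i\theta_0}\sigma+i\eta$. Here $g''=-\cos\theta_0/|w|^2<0$, so Lemma \ref{lem:jensen} gives (3). The other properties are clear. By complex conjugation, it remains to treat $\theta_0=\pi/2$.

Put $\xi=\sigma+\eta$ and $K=\overline C-\sigma/2$. The form $\kappa$ is positive on $\overline C\setminus\{0\}$. So we can choose a smooth function $\chi:N_\R\to[0,1]$ which equals $1$ on $K$ and has the following properties for large $|\xi|$:
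\begin{itemize}
\item it is homogeneous of degree zero;
\item it equals $1$ on a conic neighborhood of $\overline C\setminus\{0\}$;
\item its support lies in a cone $\kappa\cdot\xi\geq\delta_0|\xi|$ with $\delta_0>0$.
\end{itemize}
For small $\varepsilon\in(0,1/2)$ define
\[
\zeta=(i-\varepsilon\chi(\xi))\,\xi+\varepsilon\sigma.
\]
If $F$ is one of the $D_i$ or $E_j$, then $F\cdot\zeta$ lies on the line through the positive number $\varepsilon F\cdot\sigma$ with direction $i-\varepsilon\chi$. This proves (2).

On $K$ we have $\zeta=i\sigma+(i-\varepsilon)\eta$, which proves (1). For $\omega=i-\varepsilon$ one finds
\[
g''(u)=-\varepsilon\,\frac{2+(1+\varepsilon^2)u}{|w(u)|^2}.
\]
This is negative for $u\geq-3/2$. The condition $\xi\in K$ says exactly that all $u_i\geq-3/2$. So Lemma \ref{lem:jensen} proves (3) on $K$.

To treat the complement of $K$, note that for real $x$ and $0\leq v\leq\varepsilon$,
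\[
\Re\ell\big((i-v)x\big)=-\tfrac\pi2|x|-v\,x\log|x|+O(v|x|).
\]
Adding $\varepsilon\sigma$ to the argument changes $\Phi_\theta$ by $O(\varepsilon\log((2+|\xi|)/\varepsilon))$, because $\ell'=\log$. Hence, for $|\xi|\geq2$,
\begin{equation}\label{eq:far}
\begin{split}
\Re\Phi_\theta\big((i-v)\xi+\varepsilon\sigma\big)\leq{}&-\tfrac\pi2h(\xi)+\theta\,\kappa\cdot\xi\\
&-v\big(\kappa\cdot\xi\,\log|\xi|-A|\xi|\big)+A\varepsilon\log\frac{|\xi|}{\varepsilon},
\end{split}
\end{equation}
with $A$ independent of $v$ and $\varepsilon$. Choose $R$, independent of $\varepsilon$, such that for $|\xi|\geq R$ the three properties of $\chi$ hold, $A\log|\xi|\leq|\xi|/2$, and
\[
\kappa\cdot\xi\,\log|\xi|-A|\xi|\geq|\xi|\quad\text{on the support of }\chi.
\]

Take $v=\alpha\varepsilon\chi$ with $0\leq\alpha\leq1$. This is a homotopy from a vertical contour to $\zeta$ which meets no poles. For $|\theta|<\pi/2$, the integrand decays exponentially along it, uniformly in $\alpha$, by \eqref{eq:h} and \eqref{eq:far}. This proves (4).

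Now take $\theta=\pi/2$ and $v=\varepsilon\chi$. By \eqref{eq:h},
\[
\tfrac\pi2\big(h(\xi)-\kappa\cdot\xi\big)\ \geq\ d(\xi):=\pi\sum_ib_i\max(0,-D_i\cdot\xi).
\]
Outside $K$ we have $d(\xi)\geq d_0$ for a constant $d_0>0$. For $\xi\notin K$ with $|\xi|\leq R$, continuity gives $\Re\Phi_{\pi/2}(\zeta)\leq-d_0/2$ when $\varepsilon$ is small.

For $|\xi|\geq R$, either $v=\varepsilon$ or $d(\xi)$ is at least a fixed multiple of $|\xi|$. So $d(\xi)/2+v|\xi|\geq\varepsilon|\xi|$ when $\varepsilon$ is small. We may also assume $A\varepsilon\log(1/\varepsilon)\leq d_0/2$. Then \eqref{eq:far} gives $\Re\Phi_{\pi/2}(\zeta)\leq-\varepsilon|\xi|/2$ for $\xi\notin K$ with $|\xi|\geq R$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\theta_0\in[-\pi/2,\pi/2]$ and its contour $\zeta$. Along the contour,
\[
\Phi_\theta-\Phi_{\theta_0}=O\big(|\theta-\theta_0|(1+|\eta|)\big).
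\]
By (2) and (3), the integral over $r'\zeta$ converges for $\theta$ near $\theta_0$ and $r'/r$ near $1$. By Cauchy's theorem it is independent of $r'$. It is therefore holomorphic in $q$. By (4) and the identity theorem, it equals $\cZ(t-\kappa\log q)$ for all $\theta$ near $\theta_0$, including $|\theta|\geq\pi/2$.

Add $(e^{i\theta}-e^{i\theta_0})\psi(\eta)\sigma$ to the contour, where $\psi$ is a bump function equal to $1$ near $0$. On the new contour, $\Re\Phi_\theta+T\cos\theta$ has a critical point with value $0$ at $\eta=0$. On compact sets it is $C^2$-close to the corresponding function for $\theta_0$. So estimate (3) persists, with a smaller $\delta$, for $\theta$ near $\theta_0$.

By (2), Stirling's series is uniform on the contour. Laplace's method now gives a full asymptotic expansion, uniformly for $\theta$ near $\theta_0$. Its leading term is
\[
\Big(\frac{2\pi}{q}\Big)^{\frac{m-c}2}\Big(\frac{\prod_jE_j\cdot\sigma}{\prod_iD_i\cdot\sigma}\Big)^{\frac12}
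\Big(\frac{q}{2\pi}\Big)^{\frac\rho2}\frac{e^{-Tq}}{\sqrt{\det\on{Hess}S_t(\sigma)}}.
\]
The sign is fixed at $\theta=0$, and the expansions agree on overlapping sectors. Finitely many of these sectors cover $[-\pi/2,\pi/2]$, which gives $\epsilon$. Applying $P(\partial_t)$ inserts $P(s)$ into the integral, and the same proof applies.
\end{proof}

\subsection{Fano manifolds}\label{sec:manifold}
Let $X$ be a Fano manifold whose Cox ring is a complete intersection. Its spectrum satisfies (Z1)--(Z3); see Lemma \ref{lem:klt} below, with empty divisor. Normalize the small $J$-function as $J(\tau,z)=e^{\tau/z}(1+O(z^{-2}))$.

The term $I_\beta$ is homogeneous of degree $-\kappa\cdot\beta$. So the mirror map only shifts the identity class, and
\[
J(\tau,z)=e^{-c(\tau)/z}I(\tau,z),\qquad
c(\tau)=\sum_{\beta\in\overline C\cap N,\ \kappa\cdot\beta=1}e^{\tau\cdot\beta}\,\frac{\prod_j(E_j\cdot\beta)!}{\prod_i(D_i\cdot\beta)!}.
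\]
Let $\mathfrak s(\tau,z)=L(\tau,z)z^{-\mu}z^{\kappa}\hG_X$ be the flat section of the quantum connection attached to $\cO_X$. Here $L$ is the standard fundamental solution and $\mu$ is the grading operator \cite{Ir09,GGI}. For a constant class $a$ and a divisor class $H$ it satisfies
\begin{equation}\label{eq:flat}
(1,\mathfrak s)=z^{-n/2}\int_X\hG_X\,J(\tau-\kappa\log z,-1),\qquad
z\partial_H(a,\mathfrak s)=-(H\star a,\mathfrak s).
\end{equation}
Let $\mathcal A\subset H^*(X)$ be the subring generated by divisors. Consider the condition
\begin{itemize}
\item[$(*)$] $\mathcal A$ is stable under quantum multiplication by divisors, and the Poincar\'e pairing on $\mathcal A$ is nondegenerate.
\end{itemize}
It holds, for instance, if divisors generate the even cohomology.

\begin{theorem}\label{thm:manifold}
Let $\tau\in H^2(X,\R)$, and put $T_X=T-c(\tau)$, where $T$ is computed at $t=-\tau$.
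\begin{enumerate}
\item If $G(q)$ is the $H^0$-component of $J(\tau+\kappa\log q,1)$, then $q^{-1}\log G(q)\to T_X$ as $q\to+\infty$.
\item We have $e^{T_X/z}(1,\mathfrak s)\to(2\pi)^{n/2}\Delta^{-1/2}$ as $z\to0$ with $|\arg z|\leq\pi/2+\epsilon$.
\item If $(*)$ holds, then $e^{T_X/z}\mathfrak s$ has a nonzero asymptotic Laurent expansion in $z$ in that sector.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $X$ lies in no coordinate hyperplane, $I_\beta$ has an $H^0$-component only if $\beta\in\overline C$. So $e^{c(\tau)q}G(q)$ is a sum, over $\beta\in\overline C\cap N$, of positive terms
\[
\exp\big(-S_{t-\kappa\log q}(\beta)+O(\log(2+|\beta|))\big).
\]
We have $S_{t-\kappa\log q}(qs)=qS_t(s)$. So Lemma \ref{lem:conifold} gives (1).

With $q=1/z$, equation \eqref{eq:flat} reads $(1,\mathfrak s)=q^{n/2}e^{c(\tau)q}\cZ(t-\kappa\log q)$. Theorem \ref{thm:main} gives (2).

Assume $(*)$. For homogeneous $a\in\mathcal A$, the class $H\star a-H\cup a$ is a combination of elements of $\mathcal A$ of degree less than that of $H\cup a$. By \eqref{eq:flat} and induction on degree, each $(a,\mathfrak s)$ is obtained from $(1,\mathfrak s)$ by a differential operator in $\tau$ with coefficients polynomial in $z$ and the $e^{\tau\cdot\beta}$. Theorem \ref{thm:main} applies to all these derivatives. Finally, $\hG_X\in\mathcal A$ and $L$ preserves $\mathcal A$. So $\mathfrak s$ takes values in $\mathcal A$, and it is determined by the pairings $(a,\mathfrak s)$.
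\end{proof}

When $c=0$, the quantum period $G$ has nonnegative coefficients. By (1), $T_X$ at $\tau=0$ is then the A-model conifold value of \cite{GHIKLS}.

\section{A thimble theorem for root stacks}

\subsection{A hypersurface construction}
Fan--Tseng--You realize a root stack as a hypersurface in a toric stack bundle. We use the analogous construction on the Cox ring, where nefness plays no role.

Let $X$ be a smooth projective variety with free Picard group of finite rank. Suppose that the spectrum $Z$ of its Cox ring is a complete intersection. Let $D=\sum_{a=1}^pD^{(a)}$ be a simple normal crossings divisor with equations $g_a\in\cO(Z)$. For positive integers $\mathbf r=(r_a)$, put
\[
B=\sum_a\Big(1-\frac1{r_a}\Big)D^{(a)},\qquad
Z_{\mathbf r}=\{y_a^{r_a}=g_a\text{ for all }a\}\subset Z\times\C^p.
\]
The root stack $X_{D,\mathbf r}$ is the quotient of an open subset of $Z_{\mathbf r}$ by the group dual to $\on{Pic}(X_{D,\mathbf r})$. Let $\bbT$ be the identity component of this group. If the Picard group has torsion, the quotient by $\bbT$ is a finite \'etale cover of the root stack, and we define the central charge using that cover.

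The new variable has weight $D^{(a)}/r_a$, and the new equation has weight $D^{(a)}$. For a nef divisor, their contribution to \eqref{eq:I} is the hypergeometric factor of \cite{FTY}.

The next lemma is a logarithmic form of a known property of Cox rings \cite{GOST,KO}.

\begin{lemma}\label{lem:klt}
If $-(K_X+B)$ is ample, then $Z_{\mathbf r}$ satisfies {\rm(Z1)--(Z3)}.
\end{lemma}

\begin{proof}
The universal torsor is open in $Z$, and its complement has codimension at least two. The map $Z_{\mathbf r}\to Z$ is finite and flat, and $Z_{\mathbf r}$ is smooth over the torsor. So $Z_{\mathbf r}$ is a normal complete intersection. It is connected because it is a cone. No coordinate vanishes on it identically.

The effective cone of $X$ is full-dimensional and pointed, which gives (Z2). By adjunction $\kappa=-(K_X+B)$. This class is ample, so its semistable locus is the preimage of the torsor. This gives (Z3).

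It remains to prove that the singularities are rational. Choose $B'\geq0$ with $(X,B+B')$ klt and $K_X+B+B'\sim_\Q0$. Write $B_Z,B'_Z$ for the corresponding divisors on $Z$. Take a pluricanonical form on $X$ whose divisor is a multiple of $-(B+B')$. Multiplying it by the corresponding power of the invariant volume form of the torus gives an invariant trivialization of a multiple of $K_Z+B_Z+B'_Z$.

Let $v$ be an invariant divisorial valuation of $Z$, and let $v_0$ be its restriction to $\C(X)$. Then $v$ is monomial over $v_0$ in the torus coordinates. Hence the log discrepancies satisfy
\[
A_{(Z,B_Z)}(v)=A_{(X,B+B')}(v_0)+v(B'_Z).
\]
Both terms are nonnegative. The first is positive if $v_0$ is nontrivial. Otherwise $v$ is given by a nonzero $\xi\in\overline C$, and the second term is $\kappa\cdot\xi>0$ because $\kappa$ is big. By equivariant resolution, $(Z,B_Z)$ is klt.

The canonical divisor of $Z_{\mathbf r}$ is the pullback of $K_Z+B_Z$. So $Z_{\mathbf r}$ is klt and has rational singularities \cite[Proposition 5.20 and Theorem 5.22]{KM}.
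\end{proof}

Combining this with Theorem \ref{thm:main} gives the following.

\begin{theorem}\label{thm:root}
If $X_{D,\mathbf r}$ is Fano, then its central charge and all derivatives of it have the expansions of Theorem \ref{thm:main}, for every real $t$.
\end{theorem}

\subsection{Examples}

\begin{example}
Consider the $r$-th root stack of $\bbP^2$ along a smooth cubic. With $s$ the degree of a curve,
\[
M(s)=\frac{\Gamma(s)^3\,\Gamma(3s/r)}{\Gamma(3s)},\qquad T=3^re^{-rt/3}.
\]
For $r=1$ this is the minimum of $x+y+e^{-t}/xy$ on the positive quadrant.
\end{example}

\begin{example}
The cube root of $\bbP^2$ along a smooth quartic has weights $3,3,3,4$ and one equation of weight $12$. No subset of the weights has sum $12$, so there is no nef partition. In Lemma \ref{lem:partition} one can take $a_{1i}=12/13$ for all $i$. We obtain
\[
M(s)=\frac{\Gamma(3s)^3\,\Gamma(4s)}{\Gamma(12s)},\qquad T=3^34^8e^{-t}.
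\]
\end{example}

\begin{example}
Let $X$ be the blow-up of $\bbP^3$ along a smooth intersection of two quadrics $Q_1,Q_2$, with exceptional divisor $E$. Its Cox ring is
\[
\C[x_0,\dots,x_3,e,y_1,y_2]/(ey_1-Q_1,\ ey_2-Q_2).
\]
The class $4H-(2-1/r)E$ is ample for every $r$. So Theorem \ref{thm:root} applies to all root stacks of $X$ along the non-nef divisor $E$.
\end{example}

\section{A conifold theorem for relative pairs}

Let $X$ be a Fano manifold whose Cox ring is a complete intersection, and let $D\in|-K_X|$ be smooth. Put $\hG_{(X,D)}=\hG_X/\Gamma(1+D)$. Its restriction to $D$ is $\hG_D$. Define
\[
\cZ_{(X,D)}(t)=\int_Xe^t\,\hG_{(X,D)}
+\sum_{\beta\neq0}e^{-t\cdot\beta}\int_De^t\,\hG_D\,I_\beta(-1)\prod_{0<a<D\cdot\beta}(D-a).
\]
This is the pairing of $\hG_{(X,D)}$ with the non-extended relative $I$-function of \cite{FTY} at $z=-1$, formed from $I$ in place of $J$. The two agree when $c=0$. Its derivative $\cZ_D=\partial_\kappa\cZ_{(X,D)}$ is the pairing of $\hG_D$ with the $I$-function of $D$. Both series converge at $t+\kappa\log\lambda$ for large $\lambda$.

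\begin{theorem}\label{thm:rel}
For real $t$, both $\cZ_{(X,D)}(t+\kappa\log\lambda)$ and $\cZ_D(t+\kappa\log\lambda)$ extend holomorphically to the sector $|\arg(\lambda-T)|<\epsilon$. As $\lambda\downarrow T$,
\begin{align*}
\cZ_{(X,D)}(t+\kappa\log\lambda)&\sim\frac{(2\pi)^{n/2}}{\sqrt\Delta}\,\frac{(\lambda-T)^{n/2}}{\Gamma(n/2+1)},\\
\cZ_D(t+\kappa\log\lambda)&\sim\frac{(2\pi)^{n/2}\,T}{\sqrt\Delta}\,\frac{(\lambda-T)^{n/2-1}}{\Gamma(n/2)}.
\end{align*}
\end{theorem}

\begin{proof}
We may assume $\epsilon<\pi/2$. Let $\mathcal H$ be a contour which comes in along $\arg q=-\pi/2-\epsilon$, passes to the right of $0$, and leaves along $\arg q=\pi/2+\epsilon$. Hankel's formula says
\[
\frac1{2\pi i}\int_{\mathcal H}e^{\lambda q}q^{-x}\frac{dq}q=\frac{\lambda^x}{\Gamma(1+x)}.
\]
Apply it to the $\beta$-term of $\cZ(t-\kappa\log q)$, with $x=D-D\cdot\beta$. For $d\geq1$ we have
\[
\frac1{\Gamma(1+D-d)}=\frac{D\prod_{0<a<d}(D-a)}{\Gamma(1+D)}.
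\]
The sum of the absolute values of the terms has exponential growth in $|q|$, so termwise integration is allowed for large $\lambda$. It gives
\[
\cZ_{(X,D)}(t+\kappa\log\lambda)=\frac1{2\pi i}\int_{\mathcal H}e^{\lambda q}\,\cZ(t-\kappa\log q)\,\frac{dq}q.
\]
By Theorem \ref{thm:main}, the integrand is $O(|e^{(\lambda-T)q}|)$ on $\mathcal H$. So the integral is holomorphic for $|\arg(\lambda-T)|<\epsilon$.

As $\lambda\downarrow T$, dilate $\mathcal H$ by $(\lambda-T)^{-1}$ and substitute the leading term from Theorem \ref{thm:main}. Dominated convergence and Hankel's formula give the first asymptotic. Applying $\lambda\partial_\lambda$ inserts $\lambda q$ into the integral, and the same argument gives the second.
\end{proof}

In particular, when $\dim D\geq2$ the central charge of $\cO_D$ has no singularity between the large radius limit and the conifold point, and it vanishes there. This is the behavior predicted by Kontsevich's description of conifold monodromy, studied in \cite{Horja} for Calabi--Yau complete intersections with a nef partition.

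\end{document}
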